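\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}

\newcommand{\esp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp convergence rates for empirical barycenters: non-negative curvature, extendable geodesics and the Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast empirical barycenters converge in geodesic spaces of non-negative curvature under a quadratic variance inequality. If the metric entropy is of order $\e^{-D}$, the squared error is of order $n^{-1}+n^{-2/(D+1)}$. This improves the rates of Ahidar-Coutrix, Le Gouic and Paris for every $D>0$, and it is optimal up to a logarithmic factor. Under a doubling condition, the dimension enters only through a second order term $(D/n)^2$, which is also optimal. Both lower bounds hold even when geodesics from the barycenter are extendable. In the $2$-Wasserstein space over a Euclidean ball, on the other hand, we show that extendable geodesics alone give the rate $1/n$. We also obtain an excess risk of order $1/n$, with no geometric assumption, as soon as the observed measures have a bounded density with positive probability.
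\end{abstract}

\section{Introduction}

Let $(M,d)$ be a complete and separable metric space, and let $P$ belong to the set $\cP_2(M)$ of Borel probability measures with a finite second moment. For independent $Y_1,\dots,Y_n$ with law $P$, put
\[
V(x)=\int_M d(x,y)^2\dd P(y)\qquad\text{and}\qquad V_n(x)=\frac1n\sum_{i=1}^n d(x,Y_i)^2 .
\]
A minimiser $x^*$ of $V$ is a barycenter of $P$, and a minimiser $x_n$ of $V_n$ is an empirical barycenter. In a Hilbert space, the squared error $d(x_n,x^*)^2$ and the excess risk $V(x_n)-V(x^*)$ both have mean $\sigma^2/n$, where $\sigma^2=V(x^*)$. We are interested in what becomes of this rate in curved spaces.

Ahidar-Coutrix, Le Gouic and Paris \cite{ALP20} gave general finite sample bounds, based on the variance inequality
\begin{equation}\label{eq:vi}
d(x,x^*)^2\le K\,(V(x)-V(x^*)),\qquad x\in M .
\end{equation}
For a bounded space, their Theorems 2.1 and 2.5 give the rate $D/n$ under a doubling condition with exponent $D$. When the metric entropy is of order $\e^{-D}$, they give
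\begin{equation}\label{eq:old}
n^{-\frac{2}{2+D}}\ \text{ if }D<2,\qquad n^{-\frac12}\log n\ \text{ if }D=2,\qquad n^{-\frac1D}\ \text{ if }D>2 .
\end{equation}
They also proved that \eqref{eq:vi} holds in non-negative curvature when the geodesics leaving $x^*$ can be extended without changing the barycenter. They left the optimality of these rates open, and suggested that boundedness and complexity assumptions might not be needed for barycenters.

Under an upper curvature bound, the rate $1/n$ is now known on the largest possible domains \cite{BBS26,Sch26}. Less is known in non-negative curvature. Sch\"otz \cite{Sch19} replaced boundedness by a quadruple inequality while keeping entropy conditions, and robust alternatives to $x_n$ are studied in \cite{BLOR25}. Le Gouic, Paris, Rigollet and Stromme \cite{LPRS23} obtained a dimension-free rate $1/n$ when geodesics extend far enough in \emph{both} directions.

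In the Wasserstein space, the assumption of \cite{LPRS23} asks for transport potentials that are $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$. Carlier, Delalande and M\'erigot \cite{CDM24} work instead with assumptions on the observed measures. For densities bounded above and below on regular supports, they bound the expected $W_2$ error by $n^{-1/30}$. Their method is extended to curved base spaces in \cite{HZ26}.

Our first contribution is the optimal form of the two theorems of \cite{ALP20}, for barycenters in non-negative curvature under \eqref{eq:vi}. If $P$ is supported within distance $L$ of $x^*$, we replace $D/n$ and \eqref{eq:old} respectively by
\[
\frac{\sigma^2}{n}+\Big(\frac{LD}{n}\Big)^2\qquad\text{and}\qquad \frac1n+n^{-\frac{2}{D+1}},
\]
and we obtain $\sigma^2D/n$ in the doubling case when only a second moment is available. We construct spaces in which these rates are attained, up to a logarithm for polynomial entropy. Geodesics are extendable in these examples. Hence complexity assumptions cannot be dropped, and the entropy exponents that guarantee the rate $1/n$ are exactly $D\le1$.

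Our second contribution concerns measures on a ball of $\R^d$. Although the entropy exponent of this Wasserstein space grows with $d$, we prove two parametric rates. The first assumes only the one-sided extension condition of \cite{ALP20}, which removes both the smoothness and the restriction $\beta-\alpha<1$ of \cite{LPRS23} in this setting. The second assumes only that $P$ gives positive mass to measures with a bounded density. It improves the rate $n^{-1/30}$ of \cite{CDM24} to $n^{-1/4}$ in $W_2$ and gives $n^{-1/2}$ in $W_1$, and both exponents are optimal under this assumption.

Section \ref{sec:rates} contains the upper and lower bounds in general spaces, and Section \ref{sec:wass} treats the Wasserstein space. All proofs are in Section \ref{sec:proofs}. The facts from metric geometry that we use are stated in Appendix \ref{app:mg}.

\section{Rates of convergence}\label{sec:rates}

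\subsection{Setup}

In this section $(M,d)$ is a complete and separable geodesic space with $\mathrm{curv}(M)\ge0$. This means that
\begin{equation}\label{eq:curv}
d(x,\gamma_t)^2\ge(1-t)d(x,\gamma_0)^2+t\,d(x,\gamma_1)^2-t(1-t)d(\gamma_0,\gamma_1)^2
\end{equation}
for every point $x$, every geodesic $\gamma:[0,1]\to M$ and every $t\in[0,1]$. We suppose that $x^*$ exists and that $x_n$ is a measurable choice of empirical barycenter. Balls $B(x,r)$ are open, and $N(A,d,\e)$ is the least number of balls of radius $\e$ covering $A$. We use the following assumptions.

\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} (Bounded support) There is $L>0$ such that $d(x^*,y)\le L$ for $P$-almost every $y$.
\item\label{H2} (Variance inequality) Inequality \eqref{eq:vi} holds for some $K\ge1$.
\item\label{H3} (Extendable geodesics) There are $\lambda>0$ and a measurable map $y\mapsto y_\lambda$ with two properties. For $P$-almost every $y$, some geodesic from $x^*$ to $y_\lambda$ passes through $y$ at time $1/(1+\lambda)$. Moreover, $x^*$ is a barycenter of the image $P_\lambda$ of $P$ under this map.
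\end{enumerate}

By \cite[Theorem 3.3]{ALP20}, \ref{H3} implies \ref{H2} with $K=(1+\lambda)/\lambda$. The upper bounds of this section need only \ref{H2}, while the lower bounds hold under \ref{H3}.

\begin{thm}\label{thm:main}
Assume \ref{H1} and \ref{H2}. Let $n\ge1$ and let $\varrho>0$ satisfy
\begin{equation}\label{eq:crit}
\log N\Big(B(x^*,2r),d,\frac{r}{4\sqrt K}\Big)\le\frac{nr}{100K^2L}\qquad\text{for all }r\ge\varrho .
\end{equation}
Then, for every $t\ge1$, with probability at least $1-3e^{-t}$,
\[
\sqrt{V(x_n)-V(x^*)}\le d(x_n,x^*)\le 17K\sigma\sqrt{\frac tn}+\varrho+\frac{100K^2Lt}{n}.
\]
\end{thm}

The right hand side of \eqref{eq:crit} is linear in $r$, whereas the usual fixed point condition for empirical minimisers is quadratic. The gain comes from splitting the loss into two parts. One is linear on the tangent cone and costs no entropy. The other is, up to normalisation, the curvature term in the variance equality of \cite{ALP20,LPRS23}. It has a sign, which makes its variance of order $r^3$ instead of $r^2$.

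\subsection{Doubling condition}

The two complexity assumptions are those of \cite{ALP20}.

\begin{enumerate}[label=(B1),leftmargin=*]
\item\label{B1} There are $C,D\ge1$ such that $N(B(x^*,r),d,\e)\le(Cr/\e)^D$ whenever $0<\e\le r$.
\end{enumerate}

\begin{thm}\label{thm:doubling}
Assume \ref{H2} and \ref{B1}, and set $D'=D\log(8C\sqrt K)$.
\begin{itemize}
\item[$(1)$] Under \ref{H1}, for every $t\ge1$, with probability at least $1-3e^{-t}$,
\[
d(x_n,x^*)\le17K\sigma\sqrt{\frac tn}+\frac{100K^2L(D'+t)}{n}.
\]
\item[$(2)$] Without \ref{H1}, we have $\esp\, d(x_n,x^*)^2\le cK^3\sigma^2D'/n$ for an absolute constant $c$.
\end{itemize}
\end{thm}

In $(1)$ the leading term does not depend on the dimension, and it involves the variance instead of the diameter. Statement $(2)$ shows that boundedness is not needed for the rate $D/n$.

\subsection{Polynomial metric entropy}

\begin{enumerate}[label=(B2),leftmargin=*]
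\item\label{B2} There are $C,D>0$ such that $\log N(M,d,\e)\le(C/\e)^D$ for all $\e>0$.
\end{enumerate}

\begin{thm}\label{thm:entropy}
Assume \ref{H2} and \ref{B2}. For all $n\ge1$ and $t\ge1$, with probability at least $1-3e^{-t}$,
\[
V(x_n)-V(x^*)\le d(x_n,x^*)^2\le A\max\Big\{n^{-\frac{2}{D+1}},\frac tn\Big\},
\]
where $A$ depends only on $K$, $C$, $D$ and the diameter of $M$.
\end{thm}

This is faster than \eqref{eq:old} by a power of $n$ for every $D>0$.

\begin{exm}\label{ex:wass}
The $2$-Wasserstein space over a ball of $\R^d$ has non-negative curvature and satisfies \ref{B2} for every $D>d$ \cite[Example 2.6]{ALP20}. Under \ref{H2} alone, its empirical barycenters therefore converge at rate $n^{-2/(D+1)}$ for every $D>d$.
\end{exm}

\subsection{On optimality}

The term $\sigma^2/n$ is already present when $M$ is a segment. The next result accounts for the other terms. We write $\log_+=\max(\log,0)$.

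\begin{thm}\label{thm:lower}
There are absolute constants $c_0\ge1$ and $c>0$ with the following property. For all $L>0$ and all integers $c_0\le m\le cn$, there exist a compact geodesic space $M$, with $\mathrm{curv}(M)\ge0$ and diameter at most $L$, and a finitely supported $P\in\cP_2(M)$ such that:
\begin{itemize}
\item[$(1)$] \ref{H3} holds with $\lambda=1$, hence \ref{H2} holds with $K=2$, and $\sigma^2\le c_0L^2m/n$;
\item[$(2)$] \ref{B1} holds with $C=c_0$ and $D=c_0m$, and for $0<\e\le L$,
\[
\log N(M,d,\e)\le c_0\log m\,\log\frac{c_0L}{\e}+c_0m\log_+\frac{c_0Lm}{n\e};
\]
\item[$(3)$] with probability at least $1/2$, every empirical barycenter satisfies $d(x_n,x^*)\ge cLm/n$.
\end{itemize}
\end{thm}

In this example $d(x_n,x^*)^2$ is at least a constant times both $(LD/n)^2$ and $\sigma^2D/n$. So, for fixed $K$ and $C$, both parts of Theorem \ref{thm:doubling} are sharp for $D$ up to the order of $n$. When $m$ is proportional to $n$, the error is comparable to the diameter. Thus \ref{H3} gives no dimension-free rate, and the second direction of extension in \cite{LPRS23} cannot simply be omitted. Another choice of $m$ matches Theorem \ref{thm:entropy}.

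\begin{cor}\label{cor:lower}
For every $D>0$ there are $C,a>0$ such that the following holds for all large $n$. There exist a geodesic space of non-negative curvature and diameter at most $1$, satisfying \ref{B2} with constants $(C,D)$, and a measure $P$ satisfying \ref{H3} with $\lambda=1$, for which
\[
2\,(V(x_n)-V(x^*))\ge d(x_n,x^*)^2\ge a\,\big(n(\log n)^{1/D}\big)^{-\frac{2}{D+1}}
\]
with probability at least $1/2$.
\end{cor}

The combinatorial idea behind Theorem \ref{thm:lower} is Feldman's \cite{Fel16}: each possible sample is given its own direction in which to overfit. The work consists in realising this with squared distances, in a space of non-negative curvature and small entropy.

The theorems of \cite{ALP20} also cover other functionals than $d^2$, other metric spaces, and variance inequalities with an exponent smaller than one on the right hand side. We do not determine the optimal rates in that generality.

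\section{The Wasserstein space}\label{sec:wass}

Let $B$ be the closed ball of radius $R$ centred at the origin of $\R^d$, and let $\cP(B)$ be the set of probability measures on $B$. We take $M=(\cP_2(\R^d),W_2)$ and assume that $P$ is concentrated on $\cP(B)$. The sample is written $\nu_1,\dots,\nu_n$, and the two barycenters $\mu^*$ and $\mu_n$. They exist and lie in $\cP(B)$, since $\cP(B)$ is compact and projecting an outside point onto $B$ brings it closer to all points of $B$.

\subsection{Extendable geodesics}

In this space, the obstruction of Theorem \ref{thm:lower} is governed by $d$ and not by the entropy of $\cP(B)$.

\begin{thm}\label{thm:ext}
Assume \ref{H3} with $\lambda\in(0,1]$. Then, for all $n\ge1$ and an absolute constant $c$,
\[
\esp\,[V(\mu_n)-V(\mu^*)]\le\esp\, W_2(\mu_n,\mu^*)^2\le\frac{32\sigma^2}{\lambda^2n}+c\Big(\frac{Rd\log(2/\lambda)}{\lambda^2n}\Big)^2 .
\]
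\end{thm}

None of the measures is required to have a density. The extended geodesics may leave $\cP(B)$.

\begin{exm}
Suppose that $P$-almost every $\nu$ equals $(\nabla\phi_\nu)_\#\mu^*$, where $\phi_\nu-\frac\alpha2|\cdot|^2$ is convex for some fixed $\alpha\in(0,1]$ and $\int\phi_\nu\dd P(\nu)=\frac12|\cdot|^2$ on $\R^d$. A variance inequality for such models is given in \cite{CMRS20}. The potentials $(1+\alpha)\phi_\nu-\frac\alpha2|\cdot|^2$ are convex and still have mean $\frac12|\cdot|^2$. By Kantorovich duality, \ref{H3} holds with $\lambda=\alpha$. We thus get the rate $1/n$ for every $\alpha>0$, with no upper bound on the Hessians. The bound of \cite{LPRS23} requires $\beta$-smoothness with $\beta<1+\alpha$. When it applies, it has the advantages of allowing unbounded supports and of not involving $d$.
\end{exm}

\subsection{Convexity}

Assumptions \ref{H2} and \ref{H3} involve the unknown $\mu^*$. The next result uses neither. Let $U_B$ be the uniform probability measure on $B$ and define
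\[
\kappa(\nu)=\max\{a\in[0,1]:a\nu\le U_B\},\qquad\bar\kappa=\int\kappa(\nu)\dd P(\nu).
\]
The function $\kappa$ is upper semicontinuous, and $\bar\kappa>0$ exactly when $P$ gives positive mass to measures with a bounded density.

\begin{thm}\label{thm:dens}
If $\bar\kappa>0$, then $\mu^*$ is unique and, for all $n\ge1$,
\[
\frac{\bar\kappa}{2\pi d}\,\esp\, W_1(\mu_n,\mu^*)^2\le\esp\,[V(\mu_n)-V(\mu^*)]\le\frac{64\pi dR^2}{\bar\kappa\, n}.
\]
In particular $\esp\, W_p(\mu_n,\mu^*)^p\le18\,d\,(2R)^p/(\bar\kappa\sqrt n)$ for every $p\ge1$. If \ref{H2} also holds, then $\esp\, W_2(\mu_n,\mu^*)^2\le64\pi KdR^2/(\bar\kappa n)$.
\end{thm}

The proof combines two known tools. The first is that the Fenchel--Young gap of a convex potential controls a squared $L^1$ error when the source has a bounded density. Estimates of this kind appear in recent work on transport maps \cite{Mer26,CPP26,For26,WW26}. We include a short proof, phrased as strong convexity for $W_1$ along mixtures. The second is the leave-one-out argument of \cite{BE02,SSSS10}, which was applied to barycenters in \cite{CDM24} with a weaker convexity estimate.

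\subsection{On optimality}

\begin{pro}\label{pro:sharp}
Let $d=R=2$. There is a measure $P$, uniform on three elements of $\cP(B)$, with $\bar\kappa>0$ and such that, for every $p\ge1$,
\[
\liminf_{n\to\infty}\sqrt n\;\esp\, W_p(\mu_n,\mu^*)^p>0 .
\]
\end{pro}

Together with the first inequality of Theorem \ref{thm:dens}, this shows that the exponents of $n$ for the excess risk and for $W_p^p$ cannot be improved under the assumption $\bar\kappa>0$.

One case remains open. When $\bar\kappa=0$ and \ref{H3} fails, we do not know whether \ref{H2} gives the rate $1/n$ in $\cP(B)$. Our best bound in that case is the one in Example \ref{ex:wass}.

\section{Proofs}\label{sec:proofs}

We write $Pf=\int f\dd P$, and $P_n$ for the empirical measure. We use Bernstein's inequality \cite[Chapter 2]{BLM13} in two forms. If $X_1,\dots,X_n$ are i.i.d.\ in $[0,b]$ with $\esp X_1^2\le v$, then $\bar X-\esp X_1$ exceeds $a>0$ with probability at most $\exp(-na^2/(2v+2ba/3))$. It exceeds $\sqrt{2vs/n}+bs/(3n)$ with probability at most $e^{-s}$.

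\subsection{Proof of Theorem \ref{thm:main}}

Write $|x|=d(x,x^*)$ and $\log=\log_{x^*}$, and define
\[
\Delta(x,y)=\|\log x-\log y\|^2-d(x,y)^2 .
\]
We have $\big||x|-|y|\big|\le d(x,y)\le\|\log x-\log y\|\le|x|+|y|$, so that
\begin{equation}\label{eq:delta}
0\le\Delta(x,y)\le4|x||y| .
\end{equation}
Expanding the cone metric gives $d(x,y)^2-|y|^2=|x|^2-2\ip{\log x}{\log y}-\Delta(x,y)$. Let $\bar v_n$ be the average of the $\log Y_i$ in the Hilbert space of Proposition \ref{pro:cone}. Integrating the last identity against $P$ and $P_n$, and using that proposition and \ref{H2}, we get
\begin{align}
P\Delta(x,\cdot)&=|x|^2-(V(x)-V(x^*))\le(1-1/K)|x|^2,\label{eq:pop}\\
V_n(x)-V_n(x^*)&\ge|x|^2-2|x|\,\|\bar v_n\|-P_n\Delta(x,\cdot).\label{eq:emp}
\end{align}
The next lemma does not use \ref{H1}.

\begin{lem}\label{lem:peel}
Assume \ref{H2}, let $L,\varrho>0$ satisfy \eqref{eq:crit}, and set
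\[
\xi_n=\|\bar v_n\|+\frac2n\sum_{i=1}^n|Y_i|\,\mathbf 1\{|Y_i|>L\}.
\]
For every $t\ge1$, we have $|x_n|\le\max\{\varrho+100K^2Lt/n,\ 7K\xi_n\}$ with probability at least $1-2e^{-t}$.
\end{lem}

\begin{proof}
Let $r_j=2^j(\varrho+100K^2Lt/n)$ for $j\ge0$, and let $\mathcal N_j$ be a smallest $r_j/(4\sqrt K)$-net of $B(x^*,2r_j)$. Put $\Delta_L(z,y)=\Delta(z,y)\mathbf 1\{|y|\le L\}$, and consider $z\in\mathcal N_j$ with $|z|\ge3r_j/4$. By \eqref{eq:delta} and \eqref{eq:pop}, the function $\Delta_L(z,\cdot)$ takes values in $[0,4L|z|]$ and has second moment at most $4L|z|^3$. Bernstein's inequality shows that
\begin{equation}\label{eq:good}
(P_n-P)\Delta_L(z,\cdot)\le\frac{|z|^2}{2K}
\end{equation}
fails with probability at most
\[
\exp\Big(-\frac{3n|z|}{112K^2L}\Big)\le\exp\Big(-\frac{nr_j}{50K^2L}\Big).
\]
By \eqref{eq:crit} and a union bound, \eqref{eq:good} holds for all such $j$ and $z$ outside an event of probability at most
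\[
\sum_{j\ge0}\exp\Big(-\frac{nr_j}{100K^2L}\Big)\le\sum_{j\ge0}e^{-2^jt}\le2e^{-t}.
\]

Outside this event, suppose that $r_j\le|x_n|<2r_j$ for some $j$. Choose $z\in\mathcal N_j$ within $r_j/(4\sqrt K)$ of $x_n$. Then $|z|\ge3|x_n|/4\ge3r_j/4$. Inequality \eqref{eq:semi}, applied to $P_n$ and its barycenter $x_n$, gives
\[
V_n(z)-V_n(x^*)\le V_n(z)-V_n(x_n)\le\frac{r_j^2}{16K}\le\frac{|z|^2}{9K}.
\]
On the other hand, \eqref{eq:delta}--\eqref{eq:good} give
\[
V_n(z)-V_n(x^*)\ge|z|^2-2|z|\xi_n-P_n\Delta_L(z,\cdot)\ge\frac{|z|^2}{2K}-2|z|\xi_n .
\]
Hence $|z|\le\frac{36}{7}K\xi_n$, and $|x_n|\le\frac43|z|\le7K\xi_n$.
\end{proof}

Under \ref{H1} we have $\xi_n=\|\bar v_n\|$. The $\log Y_i$ are centred, so $\esp\|\bar v_n\|^2=\sigma^2/n$. We now use Yurinskii's martingale argument \cite{Yur74}. Removing the $i$-th term changes $\|n\bar v_n\|$ by at most $|Y_i|$. The increments of the Doob martingale of $\|n\bar v_n\|$ are therefore bounded by $2L$, and their conditional variances by $\sigma^2$. By Bernstein's inequality for martingales,
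\[
\|\bar v_n\|\le\frac{\sigma}{\sqrt n}+\sigma\sqrt{\frac{2t}{n}}+\frac{4Lt}{3n}
\]
with probability at least $1-e^{-t}$. Combined with Lemma \ref{lem:peel}, this proves the bound on $d(x_n,x^*)$. The bound on the excess risk is \eqref{eq:semi}. \qed

\subsection{Proof of Theorems \ref{thm:doubling} and \ref{thm:entropy}}

Under \ref{B1}, the left hand side of \eqref{eq:crit} is at most $D'$. We may take $\varrho=100K^2LD'/n$, which proves Theorem \ref{thm:doubling}$(1)$. For $(2)$, we may assume $\sigma>0$, and we apply Lemma \ref{lem:peel} with this $\varrho$ and a free parameter $L$. Since $\esp[|Y_1|\mathbf 1\{|Y_1|>L\}]\le\sigma^2/L$, we have $\esp\xi_n^2\le10\sigma^2/n+8\sigma^4/L^2$. Integrating in $t$ yields, for an absolute constant $c$,
\[
\esp|x_n|^2\le c\Big(\frac{K^4L^2D'^2}{n^2}+\frac{K^2\sigma^2}{n}+\frac{K^2\sigma^4}{L^2}\Big).
\]
It remains to choose $L^2=\sigma^2n/(KD')$.

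Under \ref{B2}, the space is bounded and \ref{H1} holds with $L=\mathrm{diam}(M)$. Condition \eqref{eq:crit} is satisfied when $\varrho^{D+1}=100K^2L(4C\sqrt K)^D/n$. Theorem \ref{thm:entropy} follows from Theorem \ref{thm:main} if $t\le n$, and it is trivial if $t>n$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We first work at a scale where the error is of order one, and rescale at the end. Fix the absolute constants
\[
A=300,\quad b=\frac1{12A},\quad\rho=\frac b{4A},\quad\theta=\frac1{16A^3},\quad\omega=\sqrt{1-b^2-b^4},\quad c_1=\frac{1+2b\rho}{\omega-b^2}.
\]
Note that $1-b^2\le\omega\le1$ and $1\le c_1\le2$. Set $T=n/(32\theta m)$ and $q=1/(64T)$, so that $nq=\theta m/2$. For suitable $c_0$ and $c$, the assumption $c_0\le m\le cn$ ensures that $nq\ge8$ and $T\ge10/(b\rho)$. Below, $t$ is either $T$ or $2T$, and $O(\cdot)$ hides absolute constants.

\medskip\noindent\emph{Step 1: the space.}
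Let $\mathcal S$ be the family of subsets of $\{1,\dots,m\}$ with at most $\theta m$ elements. Random sign vectors and Hoeffding's inequality provide unit vectors $u_1,\dots,u_m\in\R^j$ and $(v_S)_{S\in\mathcal S}$ in $\R^N$, with $j=O(\log m)$ and $N=O(m)$, such that
\[
\ip{u_i}{u_k}\le\frac12\quad(i\ne k),\qquad|\ip{v_S}{v_{S'}}|\le\frac1{8A^2}\quad(S\ne S').
\]
We regard them as elements of the orthogonal sum $\R e_0\oplus\R^j\oplus\R^N$, and write $x_0=\ip{e_0}{x}$. Let $\cF$ be the compact family of affine functions $\ell=c_\ell+\ip{\nu_\ell}{\cdot}$ consisting of
\begin{itemize}
\item[(a)] $\ell_0(x)=1+x_0$;
\item[(b)] $\ell_{S,k}(x)=c_1+\ip{\omega e_0-b^2u_k-bv_S}{x}$, for $k\in S\in\mathcal S$;
\item[(c)] $3+\ip{\nu}{x}$, for all unit vectors $\nu$ with $\nu_0=\omega$.
\end{itemize}
All the $\nu_\ell$ are unit vectors. The convex set $\cC=\{x:\ell(x)\ge0\text{ for all }\ell\in\cF\}$ contains the unit ball. We use its double $\cC^+\cup\cC^-$, described in paragraph \ref{subsec:double}.

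Define $y_{i,t}=(t-2)e_0+tu_i$ and $\omega_{\ell,i}=\ip{\nu_\ell}{e_0+u_i}$. For every $\ell\in\cF$,
\begin{equation}\label{eq:ly}
\omega_{\ell,i}\ge0.9\qquad\text{and}\qquad|\ell(y_{i,t})-t\omega_{\ell,i}|=|c_\ell-2\nu_{\ell,0}|\le2 .
\end{equation}
In particular $y_{i,t}\in\cC$. Let $E=\cC\cap\{x_0\le1\}$, and let $F$ be the convex hull of $E$ and of all the points $y_{i,T}$ and $y_{i,2T}$. The constraints (a) and (c) show that $|x_0|\le1$ and $|x-x_0e_0|\le4/b$ on $E$. We let $M=E^+\cup F^-$, a compact subset of the double, with the induced metric.

\medskip\noindent\emph{Step 2: $M$ is geodesic.}
For all $\ell\in\cF$ and $w\in F$,
\begin{equation}\label{eq:convex}
w_0-1\le2\nu_{\ell,0}\,\ell(w).
\end{equation}
Indeed, this affine inequality is obvious on $E$, and it holds at the points $y_{i,t}$ by \eqref{eq:ly}.

Two points in the same sheet of $M$ are joined by a segment. Let $x\in E$ and $w\in F$, and let $p\in\partial\cC$ be the point where a shortest path from $x^+$ to $w^-$ changes sheet. By Lemma \ref{lem:double}, there is $\ell\in\cF$ such that $\ell(p)=0$ and $p$ lies on the segment $[x-2\ell(x)\nu_\ell,\,w]$. If $\ell(x)+\ell(w)>0$, this determines $p$, and \eqref{eq:convex} gives
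\[
p_0-1=\frac{\ell(w)(x_0-1)+\ell(x)\big(w_0-1-2\nu_{\ell,0}\ell(w)\big)}{\ell(x)+\ell(w)}\le0 .
\]
Otherwise $p\in[x,w]$ and $w_0\le1$ by \eqref{eq:convex}, so again $p_0\le1$. Thus $p\in E\subset F$ and the path stays in $M$. It follows that $M$ is geodesic, and it inherits \eqref{eq:curv} from the double.

\medskip\noindent\emph{Step 3: distances near the origin.}
Let $|x|\le1/2$. The reflection of $y_{i,t}$ in $\{\ell_0=0\}$ is $\hat y_{i,t}=t(u_i-e_0)$. By Lemma \ref{lem:double},
\begin{equation}\label{eq:G}
d(x^+,y_{i,t}^-)^2=|x-\hat y_{i,t}|^2-4tG_{i,t}(x),\qquad G_{i,t}(x)=\max_{\ell\in\cF}\frac{\ell_0(x)\ell_0(y_{i,t})-\ell(x)\ell(y_{i,t})}{t}\ge0 .
\end{equation}
By \eqref{eq:ly}, the term of index $\ell$ differs from $\ell_0(x)-\omega_{\ell,i}\ell(x)$ by at most $10/t\le b\rho$. For $\ell$ of type (c), the latter quantity is at most $\frac32-0.9\cdot\frac52$, so these terms are negative. For $\ell=\ell_{S,k}$ we have $\omega_{\ell,i}=\omega-b^2\ip{u_k}{u_i}$. Hence $|1-\omega_{\ell,i}|\le2b^2$ and
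\[
\big|\ell_0(x)-\omega_{\ell,i}\ell(x)-(1-c_1\omega_{\ell,i})-b\ip{v_S}{x}\big|\le6b^2|x| .
\]
Moreover, $1-c_1\omega_{\ell,i}$ equals $-2b\rho$ if $k=i$, and is at most $-2b\rho-b^2/2$ if $k\ne i$. We conclude that
\begin{align}
G_{i,t}(x)&\le\max_{k\in S\in\mathcal S}\Big(b\ip{v_S}{x}-b\rho+6b^2|x|-\frac{b^2}{2}\mathbf 1\{k\ne i\}\Big)_+,\label{eq:Gup}\\
G_{i,t}(x)&\ge b\ip{v_S}{x}-3b\rho-6b^2|x|\qquad\text{whenever }i\in S\in\mathcal S.\label{eq:Glow}
\end{align}
We claim that
\begin{equation}\label{eq:Gmean}
\frac1m\sum_{i=1}^mG_{i,t}(x)\le8|x|^2 .
\end{equation}
By \eqref{eq:Gup}, $G_{i,t}(x)\le(2b|x|-b\rho)_+$. This proves \eqref{eq:Gmean} when $|x|\le\rho/2$, and also when $|x|\ge A\rho$ because $b=4A\rho$.

In the remaining range, $2b|x|\le b^2/2$ and $6b^2|x|\le b\rho/2$. So $G_{i,t}(x)>0$ forces $i$ to belong to a set $S$ with $\ip{v_S}{x}\ge\rho/2$. If there are $J$ such sets, summing the corresponding $v_S$ gives
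\[
\frac{J\rho}{2}\le A\rho\Big(J+\frac{J^2}{8A^2}\Big)^{1/2},\qquad\text{that is,}\qquad J\le8A^2 .
\]
The average in \eqref{eq:Gmean} is then at most $8A^2\theta\cdot2b|x|=4\rho|x|\le8|x|^2$.

\medskip\noindent\emph{Step 4: the measure.}
Define
\[
a_t=-\frac{q}{(1-q)m}\sum_{i=1}^m\hat y_{i,t},\qquad Q_t=(1-q)\,\delta_{a_t^+}+\frac qm\sum_{i=1}^m\delta_{y_{i,t}^-},
\]
and let $V^t$ be the variance functional of $Q_t$. Since $qt\le1/32$, we have $|a_t|<1/2$. Put $x^*=0^+$. Since $G_{i,t}(0)=0$, we have $d(x^*,y_{i,t}^-)=\sqrt2\,t$.

The points of $M$ within $1/2$ of $x^*$ are the $x^+$ with $|x|\le1/2$. For these, the choice of $a_t$ cancels the linear terms, and \eqref{eq:G} and \eqref{eq:Gmean} give
\[
V^t(x^+)-V^t(x^*)=|x|^2-\frac{4qt}{m}\sum_{i=1}^mG_{i,t}(x)\ge(1-32qt)|x|^2\ge0 .
\]
For a point $z$ at distance $s>1/2$ from $x^*$, the triangle inequality gives
\[
V^t(z)-V^t(x^*)\ge s^2-2s\int d(x^*,y)\dd Q_t(y)\ge s^2-4\sqrt2\,qts\ge0 .
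\]
So $x^*$ is a barycenter of both $Q_T$ and $Q_{2T}$. Since $d(y_{i,T}^-,y_{i,2T}^-)=\sqrt2\,T$, the point $y_{i,T}^-$ is a midpoint of $x^*$ and $y_{i,2T}^-$. Likewise $a_T^+$ is a midpoint of $x^*$ and $a_{2T}^+$. Hence $P=Q_T$ satisfies \ref{H3} with $\lambda=1$ and $P_\lambda=Q_{2T}$. Its variance is $O(T)$.

\medskip\noindent\emph{Step 5: the sample.}
By Chebyshev's inequality, with probability at least $1-4/(nq)\ge1/2$, the number of observations different from $a_T^+$ lies between $nq/2$ and $3nq/2\le\theta m$. On this event, the set $S$ of indices $i$ such that $y_{i,T}^-$ is observed belongs to $\mathcal S$.

Take $x=6\rho v_S$, which is orthogonal to $a_T$ and to every $\hat y_{i,T}$. For $i\in S$, \eqref{eq:Glow} gives $G_{i,T}(x)\ge2b\rho=8A\rho^2$. Therefore
\[
V_n(x^+)-V_n(x^*)\le36\rho^2-\frac q2\cdot4T\cdot8A\rho^2=-39\rho^2 .
\]
By \eqref{eq:semi}, every empirical barycenter satisfies $d(x_n,x^*)^2\ge V_n(x^*)-V_n(x_n)\ge39\rho^2$.

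\medskip\noindent\emph{Step 6: rescaling.}
The diameter of $M$ is $O(T)$. Multiply the metric by a factor of order $L/T$, that is of order $Lm/n$, so that the diameter becomes at most $L$. Then $(1)$ and $(3)$ follow from Steps 4 and 5.

Each of the two sheets of $M$ is now isometric to a subset of the product of a ball of radius $O(L)$ in $\R^{1+j}$ and a ball of radius $O(Lm/n)$ in $\R^N$. A ball of $M$ of radius $r$ meets each sheet in a set of diameter at most $2r$. Both claims in $(2)$ follow from the volume bound on covering numbers of Euclidean balls. \qed

\subsection{Proof of Corollary \ref{cor:lower}}

Apply Theorem \ref{thm:lower} with $L=(\log n)^{-1/D}$ and $m=\lfloor(n/L)^{D/(D+1)}\rfloor$, which is allowed for large $n$. Then $L^D\log m\le1$ and $m(Lm/n)^D\le1$. Since $\log_+s\le s^D/D$, the entropy is at most $2c_0^{D+1}\e^{-D}/D$ for $\e\le L$. It vanishes for $\e>L$, so \ref{B2} holds. Finally, $Lm/n\ge\frac12(L/n)^{1/(D+1)}$. \qed

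\subsection{Proof of Theorem \ref{thm:ext}}

Duality will reduce the problem to a family of empirical processes indexed by $\R^d$, one for each point in the support of $\mu^*$. They are controlled by the following lemma.

\begin{lem}\label{lem:convexproc}
Let $h_1,\dots,h_n$ be i.i.d.\ random convex functions on $\R^d$, with average $\bar h$. Suppose that $0\le h_1(u)\le\Lambda|u|$ and $\esp h_1(u)\le|u|^2$ for all $u$. Then, for $\e\in(0,1]$ and an absolute constant $c$,
\[
\esp\sup_{u\in\R^d}\big(\bar h(u)-(1+\e)|u|^2\big)\le c\,\frac{\Lambda^2d^2\log^2(2/\e)}{\e^3n^2}.
\]
\end{lem}

\begin{proof}
Let $\eta=\e/10$. Fix $u$ with $|u|=r$, so that $\esp h_1(u)^2\le\Lambda r^3$. By Bernstein's inequality, with probability at least $1-e^{-s'}$,
\[
\bar h(u)\le r^2+\sqrt{\frac{2\Lambda r^3s'}{n}}+\frac{\Lambda rs'}{3n}\le(1+\eta)r^2+\frac{\Lambda rs'}{\eta n}.
\]
For $s\ge0$ and $s'=s+\eta^2nr/(2\Lambda)$, this implies
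\begin{equation}\label{eq:hbar}
\bar h(u)\le(1+2\eta)r^2+\frac{\Lambda^2s^2}{2\eta^3n^2}.
\end{equation}
Let $\mathcal N$ be an $\eta$-net of the unit sphere with at most $(3/\eta)^d$ points. Its convex hull contains the ball of radius $1-\eta$. For $j\ge0$ put $r_j=(1-\eta)^{-j}\Lambda/(\eta n)$, which is at least $j\Lambda/n$. Then \eqref{eq:hbar} holds on all the sets $r_j\mathcal N$, except with probability at most
\[
(3/\eta)^de^{-s}\sum_{j\ge0}e^{-\eta^2j/2}\le(3/\eta)^{d+2}e^{-s}.
\]
Given any $u$, let $j$ be the least index with $|u|\le(1-\eta)r_j$. By convexity, $\bar h(u)$ is at most the maximum of $\bar h$ on $r_j\mathcal N$. If $j\ge1$, then $(1+2\eta)r_j^2\le(1+2\eta)(1-\eta)^{-4}|u|^2\le(1+\e)|u|^2$. So, outside the exceptional event, the supremum in the lemma is at most $2r_0^2+\Lambda^2s^2/(2\eta^3n^2)$. We conclude by integrating in $s$.
\end{proof}

The next result holds for every law on measures with bounded support, with no geometric assumption.

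\begin{pro}\label{pro:offset}
Let $\Omega\subset\R^d$ be the closed centred ball of radius $R'$. Let $Q$ be a probability measure on $\cP(\Omega)$ with a barycenter $\mu^*$ and variance $\sigma_Q^2$, and let $V_n^Q$ be the empirical variance functional of an $n$-sample from $Q$. For every $\e\in(0,1]$ there is a random variable $\Xi\ge0$ such that, almost surely,
\[
V_n^Q(\mu^*)-V_n^Q(\mu)\le2\e\,W_2(\mu,\mu^*)^2+\Xi\qquad\text{for all }\mu\in\cP(\Omega),
\]
and, for an absolute constant $c$,
\[
\esp\,\Xi\le\frac{\sigma_Q^2}{\e n}+c\,\frac{R'^2d^2\log^2(2/\e)}{\e^3n^2}.
\]
\end{pro}

\begin{proof}
By the duality theorem of \cite[Proposition 1.1]{CDM24}, which builds on \cite{AC11}, there is a bounded measurable family $(\psi_\nu)$ of Lipschitz functions on $\Omega$ such that
\[
\int\psi_\nu\dd Q(\nu)=\tfrac12|\cdot|^2\ \text{ on }\Omega,\qquad\sigma_Q^2=\iint\big(|w|^2-2\psi_\nu^*(w)\big)\dd\nu(w)\dd Q(\nu),
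\]
where $\psi_\nu^*(w)=\sup_{z\in\Omega}(\ip zw-\psi_\nu(z))$. For $z\in\R^d$, define
\[
\phi_\nu(z)=\sup_{w\in\Omega}\big(\ip zw-\psi_\nu^*(w)\big),\qquad\Phi(z)=\int\phi_\nu(z)\dd Q(\nu).
\]
Each $\phi_\nu$ is convex, $R'$-Lipschitz, and at most $\psi_\nu$ on $\Omega$. Hence $\Phi\le\frac12|\cdot|^2$ on $\Omega$. The same is true outside $\Omega$, where $\Phi(z)\le\frac12R'^2+R'(|z|-R')$.

Since $\phi_\nu(z)+\psi_\nu^*(w)\ge\ip zw$, every $\mu\in\cP(\Omega)$ satisfies
\begin{equation}\label{eq:weak}
W_2(\mu,\nu)^2\ge\int(|z|^2-2\phi_\nu)\dd\mu+\int(|w|^2-2\psi_\nu^*)\dd\nu .
\end{equation}
Taking $\mu=\mu^*$ and integrating against $Q$ gives $0\ge\int(|z|^2-2\Phi)\dd\mu^*$. Therefore $\Phi(x)=\frac12|x|^2$ for $\mu^*$-almost every $x$, and \eqref{eq:weak} is an equality at $\mu^*$ for $Q$-almost every $\nu$.

Fix $x$ with $\Phi(x)=\frac12|x|^2$. For every vector $e$, the directional derivatives satisfy $\int\phi_\nu'(x;e)\dd Q=\Phi'(x;e)\le\ip xe$, while $\phi_\nu'(x;e)+\phi_\nu'(x;-e)\ge0$. Applying this to the vectors $\pm e$ of a basis, we see that $Q$-almost every $\phi_\nu$ is differentiable at $x$, and that $\int\nabla\phi_\nu(x)\dd Q=x$. Consequently, the convex functions
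\[
h_\nu(x,u)=2\big(\phi_\nu(x+u)-\phi_\nu(x)-\ip{\nabla\phi_\nu(x)}{u}\big)
\]
of the variable $u$ satisfy the assumptions of Lemma \ref{lem:convexproc} with $\Lambda=4R'$.

Equality in \eqref{eq:weak} forces an optimal plan from $\mu^*$ to $\nu$ to be concentrated on the subdifferential of $\phi_\nu$. By Fubini's theorem, $\nabla\phi_\nu$ is thus an optimal map for $Q$-almost every $\nu$. Denote averages over the sample by a bar, and put $\zeta(x)=\nabla\bar\phi(x)-x$. It follows that $\esp\int|\zeta|^2\dd\mu^*=\sigma_Q^2/n$.

Now let $\gamma$ be an optimal plan from $\mu^*$ to $\mu$, and write its points as $(x,x+u)$. By \eqref{eq:weak} and its equality case,
\begin{align*}
V_n^Q(\mu^*)-V_n^Q(\mu)&\le\int(2\bar\phi-|z|^2)\dd(\mu-\mu^*)=\int\big(2\ip{\zeta(x)}{u}+\bar h(x,u)-|u|^2\big)\dd\gamma\\
&\le2\e\,W_2(\mu,\mu^*)^2+\int\Big(\frac{|\zeta(x)|^2}{\e}+\sup_u\big(\bar h(x,u)-(1+\e)|u|^2\big)\Big)\dd\mu^*(x).
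\end{align*}
The last integral does not depend on $\mu$, and we take it as $\Xi$. Its mean is bounded by applying Lemma \ref{lem:convexproc} at each $x$.
\end{proof}

We now prove Theorem \ref{thm:ext}. The geodesic from $\mu^*$ to $\nu_\lambda$ in \ref{H3} is the displacement interpolation of an optimal coupling $(X,Z)$ \cite[Theorem 7.2.2]{AGS08}. Thus $(\lambda X+Z)/(1+\lambda)$ has law $\nu$, which implies $|Z|\le3R$. Proposition \ref{pro:offset} therefore applies to $Q=P_\lambda$, with $R'=3R$ and $\sigma_Q^2=(1+\lambda)^2\sigma^2\le4\sigma^2$.

Inequality \eqref{eq:curv}, used along this geodesic at time $1/(1+\lambda)$, reads
\[
(1+\lambda)\big(W_2(\mu,\nu)^2-W_2(\mu^*,\nu)^2\big)\ge\lambda W_2(\mu,\mu^*)^2+W_2(\mu,\nu_\lambda)^2-W_2(\mu^*,\nu_\lambda)^2 .
\]
Take $\mu=\mu_n$ and average over $\nu_1,\dots,\nu_n$. The left hand side becomes non-positive, so
\[
\lambda W_2(\mu_n,\mu^*)^2\le V_n^Q(\mu^*)-V_n^Q(\mu_n).
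\]
With $\e=\lambda/4$ we obtain $W_2(\mu_n,\mu^*)^2\le2\Xi/\lambda$, which gives the stated bound. The excess risk is controlled by \eqref{eq:semi}. \qed

\subsection{Proof of Theorem \ref{thm:dens}}

\begin{lem}\label{lem:strong}
Let $\mu^0,\mu^1,\nu\in\cP(B)$, $t\in[0,1]$ and $\mu^t=(1-t)\mu^0+t\mu^1$. Then
\[
W_2(\mu^t,\nu)^2\le(1-t)W_2(\mu^0,\nu)^2+tW_2(\mu^1,\nu)^2-\frac{\kappa(\nu)}{2\pi d}\,t(1-t)W_1(\mu^0,\mu^1)^2 .
\]
\end{lem}

\begin{proof}
For $\kappa=\kappa(\nu)=0$ this is the usual convexity of the transport cost, so assume $\kappa>0$. By Kantorovich duality and Brenier's theorem, there is a continuous $\phi$ on $B$ such that the convex, $R$-Lipschitz function $\psi(w)=\max_{z\in B}(\ip zw-\phi(z))$ has the following properties. Its gradient pushes $\nu$ to $\mu^t$, and the non-negative function $G(z,w)=\phi(z)+\psi(w)-\ip zw$ vanishes on the corresponding optimal plan. For $\mu\in\cP(B)$ and an optimal plan $\gamma$ between $\mu$ and $\nu$, we then have
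\begin{equation}\label{eq:gap}
W_2(\mu,\nu)^2=W_2(\mu^t,\nu)^2+\int(|z|^2-2\phi)\dd(\mu-\mu^t)+2\int G\dd\gamma .
\end{equation}

Let $\psi$ be differentiable at $w$. The definition of $\psi$ gives $\psi(w+v)\ge\psi(w)+\ip zv-G(z,w)$. Combining this with convexity,
\[
\psi(w+v)-\psi(w)-\ip{\nabla\psi(w)}{v}\ge\ip{z-\nabla\psi(w)}{v}_+-G(z,w).
\]
Take $v=sZ$ with $s>0$ and $Z$ standard Gaussian, and set $\psi_s(w)=\esp\,\psi(w+sZ)$. Taking expectations and integrating against $\gamma$ yields
\[
\int G\dd\gamma\ge\frac{s}{\sqrt{2\pi}}W_1(\mu,\mu^t)-\int(\psi_s-\psi)\dd\nu .
\]
We have $\partial_s\psi_s=s\Delta\psi_s$, and the divergence theorem gives $\int\Delta\psi_s\dd U_B\le R|\partial B|/|B|=d$. Since $\psi_s\ge\psi$ and $\kappa\nu\le U_B$, the last integral is at most $ds^2/(2\kappa)$. Optimising over $s$, we get
\[
2\int G\dd\gamma\ge\frac{\kappa}{2\pi d}W_1(\mu,\mu^t)^2 .
\]
Finally, average \eqref{eq:gap} over $\mu=\mu^0$ and $\mu=\mu^1$ with weights $1-t$ and $t$. The linear terms cancel. The lemma follows because $W_1(\mu^0,\mu^t)=tW_1(\mu^0,\mu^1)$ and $W_1(\mu^1,\mu^t)=(1-t)W_1(\mu^0,\mu^1)$.
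\end{proof}

Integrate the lemma against $P$ with $\mu^0=\mu^*$, use $V(\mu^t)\ge V(\mu^*)$, divide by $t$ and let $t\to0$. We obtain
\begin{equation}\label{eq:W1vi}
V(\mu)-V(\mu^*)\ge\frac{\bar\kappa}{2\pi d}W_1(\mu,\mu^*)^2,\qquad\mu\in\cP(B).
\end{equation}
This proves uniqueness and the first inequality of the theorem.

Let $\mu_n^{(i)}$ be the empirical barycenter obtained by replacing $\nu_i$ with an independent copy $\nu_i'$. Put $\delta_i=W_1(\mu_n,\mu_n^{(i)})$ and $S_i=\sum_{j\ne i}\kappa(\nu_j)$. By gluing couplings, $W_2(\cdot,\nu)^2$ is $4R$-Lipschitz on $(\cP(B),W_1)$. Write the analogue of \eqref{eq:W1vi} for each of the two empirical measures, at the barycenter of the other, and add. Only the terms in $\nu_i$ and $\nu_i'$ remain, and we get $S_i\delta_i^2/(\pi d)\le8R\delta_i$. Hence
\[
W_2(\mu_n^{(i)},\nu_i)^2-W_2(\mu_n,\nu_i)^2\le\min\Big\{\frac{32\pi dR^2}{S_i},\,4R^2\Big\}\le\frac{64\pi dR^2}{1+S_i}.
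\]
Since $u^a\le1-a+au$ for $a,u\in[0,1]$,
\[
\esp\frac1{1+S_i}=\int_0^1\esp\, u^{S_i}\dd u\le\int_0^1(1-\bar\kappa+\bar\kappa u)^{n-1}\dd u\le\frac1{\bar\kappa n}.
\]
The measure $\mu_n^{(i)}$ is independent of $\nu_i$ and has the law of $\mu_n$. Averaging over $i$ therefore gives
\[
\esp\, V(\mu_n)-\esp\, V_n(\mu_n)\le\frac{64\pi dR^2}{\bar\kappa n},
\]
and $\esp\, V_n(\mu_n)\le\esp\, V_n(\mu^*)=V(\mu^*)$. The remaining claims follow from $W_p^p\le(2R)^{p-1}W_1$ and from \ref{H2}. \qed

\subsection{Proof of Proposition \ref{pro:sharp}}

Let $u_1,u_2$ be unit vectors in the plane with $\ip{u_1}{u_2}=1/2$. Let $\nu^j=\frac12(\delta_{u_j}+\delta_{-u_j})$ for $j=1,2$, and let $\nu^3$ be uniform on the rhombus $\{w:|\ip{u_1}{w}|\le1,\ |\ip{u_2}{w}|\le1\}\subset B$. We take $P$ uniform on these three measures.

Consider weights $a=(a_1,a_2,a_3)$ close to $a^*=(\frac13,\frac13,\frac13)$. A barycenter of $\sum_ja_j\delta_{\nu^j}$ is the law of
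\[
Z=a_1s_1u_1+a_2s_2u_2+a_3X,
\]
where the uniform signs $s_1,s_2$ and $X\sim\nu^3$ are coupled so as to maximise $\esp|Z|^2$ \cite{AC11}. The coordinates $\xi_j=\ip{u_j}{X}$ are independent and uniform on $[-1,1]$. Given $X$, maximising $|Z|^2$ amounts to maximising
\[
\tfrac12a_1a_2s_1s_2+a_3(a_1s_1\xi_1+a_2s_2\xi_2).
\]
The maximising signs are almost surely unique. They are odd functions of $X$, hence uniform, so they define the unique optimal coupling. They differ exactly when $\xi_1\xi_2<0$, $|\xi_1|>a_2/(2a_3)$ and $|\xi_2|>a_1/(2a_3)$. This has probability
\[
f(a)=\frac12\Big(1-\frac{a_1}{2a_3}\Big)\Big(1-\frac{a_2}{2a_3}\Big).
\]

Changing the sign $s_j$ does not increase $|Z|$, which means that $s_j\ip{Z}{u_j}\ge a_j\ge1/4$. The barycenter is thus carried by the set $\{z:|\ip z{u_j}|\ge1/4,\ j=1,2\}$. It gives mass $f(a)$ to the part of this set where the two scalar products have opposite signs, and that part is at distance at least $1/2$ from the rest. So, when the empirical weights $\hat a$ are close to $a^*$,
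\[
W_p(\mu_n,\mu^*)^p\ge2^{-p}|f(\hat a)-f(a^*)| .
\]
The derivative of $f$ at $a^*$ in the direction $(1,1,-2)$ is non-zero. Hence $\sqrt n(f(\hat a)-f(a^*))$ has a non-degenerate Gaussian limit, and the result follows. \qed

\appendix

\section{Metric geometry}\label{app:mg}

\subsection{Tangent cones}

Let $M$ be a complete and separable geodesic space with $\mathrm{curv}(M)\ge0$. The tangent cone $T_bM$ is the Euclidean cone over the space of directions at $b$. Its metric satisfies $\|u-v\|^2=\|u\|^2+\|v\|^2-2\ip uv$, with $|\ip uv|\le\|u\|\|v\|$. The map $\log_b$ sends $x$ to the element of norm $d(b,x)$ pointing along a chosen geodesic from $b$ to $x$. It satisfies $d(x,y)\le\|\log_bx-\log_by\|$.

The following is Theorem 7 of \cite{LPRS23}, in the numbering of its arXiv version. It extends results of \cite{Yok12,ALP20}. We choose $\log_b$ measurably as in Remark 6 of that paper.

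\begin{pro}\label{pro:cone}
Let $b$ be a barycenter of $Q\in\cP_2(M)$. Then $\log_b(\mathrm{supp}\,Q)$ lies in a subset of $T_bM$ that is a Hilbert space for the cone metric, and $\log_b$ has mean zero under $Q$. Moreover, if $Q'\in\cP_2(M)$ is supported in $\mathrm{supp}\,Q$ and $v$ is the mean of $\log_b$ under $Q'$, then
\[
\int\ip{\log_by}{\log_bx}\dd Q'(y)=\ip{v}{\log_bx}\qquad\text{for all }x\in M .
\]
\end{pro}

Integrating $d(x,y)^2\le\|\log_bx-\log_by\|^2$ against $Q$, we deduce that
\begin{equation}\label{eq:semi}
\int\big(d(x,y)^2-d(b,y)^2\big)\dd Q(y)\le d(x,b)^2\qquad\text{for all }x\in M .
\end{equation}

\subsection{The double of a convex set}\label{subsec:double}

Let $\cF$ be a compact family of affine functions $\ell=c_\ell+\ip{\nu_\ell}{\cdot}$ on a Euclidean space, with $|\nu_\ell|=1$ and $c_\ell>0$. Let $\cC$ be the set where all of them are non-negative. The double of $\cC$ consists of two copies $\cC^+$ and $\cC^-$ glued along $\partial\cC$. Each copy keeps its Euclidean metric, and
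\[
d(x^+,w^-)=\min_{p\in\partial\cC}\big(|x-p|+|p-w|\big).
\]
Perelman's doubling theorem \cite{Per91,Pet97} states that doubling a finite-dimensional Aleksandrov space along its boundary preserves a lower curvature bound. So the double of $\cC$ is a geodesic space of non-negative curvature. Write $R_\ell x=x-2\ell(x)\nu_\ell$ for the reflection in $\{\ell=0\}$.

\begin{lem}\label{lem:double}
For $x,w\in\cC$,
\[
d(x^+,w^-)^2=\min_{\ell\in\cF}|R_\ell x-w|^2=|x-w|^2+4\min_{\ell\in\cF}\ell(x)\ell(w).
\]
Moreover, any minimising point $p$ satisfies $\ell(p)=0$ and $p\in[R_\ell x,w]$ for some $\ell\in\cF$.
\end{lem}

\begin{proof}
Every $p\in\partial\cC$ has $\ell(p)=0$ for some $\ell$. Then $|x-p|+|p-w|\ge|R_\ell x-w|$, with equality only if $p\in[R_\ell x,w]$. Conversely, for any $\ell$, the segment $[R_\ell x,w]$ meets $\{\ell=0\}$ at a point $p'$, which is not interior to $\cC$. So $[x,p']$ contains some $p\in\partial\cC$, and
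\[
|x-p|+|p-w|\le|x-p'|+|p'-w|=|R_\ell x-w| .
\]
This proves the first identity and the last claim. The second identity follows by expanding the square.
\end{proof}

\end{document}
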